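\documentclass[oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}

\title[Small Ball Probabilities for Permanents]{Small Ball Probabilities for Permanents of Random Matrices with Bounded Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

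\begin{document}

\begin{abstract}
We prove that the permanent anti-concentration conjecture of Aaronson and Arkhipov, recently established for Gaussian matrices by Koehler and Leung, extends to all matrices with independent entries of bounded density. If the entries of an $n\times n$ real matrix have densities at most $M$, its permanent falls in a given interval of radius $\varepsilon\sqrt{n!}/(\sqrt{12}M)^n$ with probability at most $n^{3/4}\varepsilon$. The constant $\sqrt{12}$ and the power of $\varepsilon$ are optimal, and nothing is assumed about means, moments or symmetry. Analogous bounds hold for complex entries and for hafnians. They all follow from a comparison with Gaussian entries that holds, with constant one, for every linear combination of perfect matchings of a graph.
\end{abstract}

\maketitle

\section{Introduction}

The hardness argument for approximate boson sampling needs to know that the permanent of a random matrix is rarely much smaller than its standard deviation. For an $n\times n$ matrix $X$ of independent standard complex Gaussians, Aaronson and Arkhipov \cite{AA} conjectured that there is a polynomial $p$ with
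\begin{equation}\label{pacc}
\PP\left(|\per X|<\frac{\sqrt{n!}}{p(n,1/\delta)}\right)<\delta\qquad\text{for all }n\geq1,\ \delta>0.
\end{equation}
Bouland, Datta, Fefferman and Hern\'andez \cite{BDFH} later needed a version of this statement for shifted matrices.

The size of random permanents has been studied for several ensembles. Tao and Vu \cite{TV} showed that the permanent of a random sign matrix has modulus $n^{n/2+o(n)}$ with high probability; Kwan and Sauermann \cite{KS} treated symmetric sign matrices; Hunter, Kwan and Sauermann \cite{HKS} proved exponential bounds for point probabilities; and Meng, Cheng, Li and Yung \cite{MCLY} carried the method of Tao and Vu over to Gaussian entries. Koehler and Leung \cite{KL} proved (\ref{pacc}), with arbitrary shifts, in the stronger form of a polynomial bound for the density of $\per X/\sqrt{n!}$. Corresponding results for Gaussian hafnians were obtained by Pant \cite{Pant} and Zhao \cite{Zhao1,Zhao2}.

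These density bounds come from exact Gaussian integrals, and they leave open whether the phenomenon depends on the Gaussian law. As far as we know, the literature contains no such bound even for entries that are uniform on an interval. The difficulty is that the permanent has degree $n$, so a comparison that loses a constant factor in each row loses an exponential factor in total.

In this paper we answer the question for independent entries with bounded densities. Let $\F$ be $\R$ or $\CC$ and let $\beta=\dim_{\R}\F$. Denote by $B_\varepsilon$ the closed centered ball of radius $\varepsilon$ in $\F$ and by $|B_\varepsilon|$ its Lebesgue measure. For a random variable $\xi$ in $\F$, set
$$\D(\xi)=\sup_{z\in\F,\ \varepsilon>0}\frac{\PP(|\xi-z|\leq\varepsilon)}{|B_\varepsilon|}\in(0,\infty].$$
Thus $\D(\xi)\leq M$ exactly when $\xi$ has a density bounded by $M$. The uniform distribution on a ball of measure $1/M$ has standard deviation
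$$\tau(M)=\frac{1}{\sqrt{12}\,M}\quad\text{if }\F=\R,\qquad\qquad\tau(M)=\frac{1}{\sqrt{2\pi M}}\quad\text{if }\F=\CC.$$
A standard Gaussian $g$ in $\F$ is centered, circularly symmetric if $\F=\CC$, and satisfies $\E|g|^2=1$. Throughout, $C$ and $c$ stand for positive absolute constants. The following is our main theorem.

\begin{theorem}\label{1.1}
Let $X$ be an $n\times n$ matrix whose entries are independent random variables in $\F$ with densities bounded by $M$. Then for every $z\in\F$ and $\varepsilon>0$,
$$\PP\left(|\per X-z|\leq\varepsilon\,\tau(M)^n\sqrt{n!}\right)\leq
\begin{cases}n^{3/4}\,\varepsilon&\text{if }\F=\R,\\ n\,\varepsilon^2&\text{if }\F=\CC.\end{cases}$$
\end{theorem}

For centered uniform entries, $\tau(M)^n\sqrt{n!}$ is the standard deviation of the permanent. Hence neither $\tau(M)$ nor the power of $\varepsilon$ can be increased, and the estimate is optimal for this class up to the polynomial factor (see Appendix \ref{A}). The scale is determined by the density bound alone. For entries whose standard deviation exceeds $\tau(M)$, we do not claim a polynomial bound at the larger scale.

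The hafnian of a symmetric $2n\times2n$ matrix is the sum, over all partitions of $\{1,\dots,2n\}$ into pairs, of the product of the corresponding entries. It satisfies a similar estimate.

\begin{theorem}\label{1.2}
Let $X$ be a symmetric $2n\times 2n$ matrix whose entries above the diagonal are independent random variables in $\F$ with densities bounded by $M$. Then for every $z\in\F$ and $\varepsilon>0$,
$$\PP\left(|\haf X-z|\leq\varepsilon\,\tau(M)^n\sqrt{(2n-1)!!}\right)\leq
\begin{cases}Cn^{3/8}\,\varepsilon&\text{if }\F=\R,\\ 2\sqrt{n/\pi}\;\varepsilon^2&\text{if }\F=\CC.\end{cases}$$
\end{theorem}

Both theorems come from one comparison principle. Let $V$ be a nonempty finite set of vertices and let $E$ be a finite family of nonempty subsets of $V$, called edges, with repetitions allowed. A perfect matching is a subfamily $\mu$ of $E$ that partitions $V$. A \emph{matching form} is a nonzero polynomial
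$$P(x)=\sum_{\mu}c_\mu\prod_{e\in\mu}x_e,\qquad x\in\F^E,$$
where $\mu$ runs over the perfect matchings and the coefficients $c_\mu\in\F$ are arbitrary. We call $E$ \emph{simple} if no member of $E$ is contained in another member; in particular no edge is repeated. Permanents, determinants, immanants, hafnians and Pfaffians are matching forms on simple graphs.

\begin{theorem}\label{1.3}
Let $P$ be a matching form over $\F$, and if $\F=\R$ assume that $E$ is simple. Let $X=(X_e)_{e\in E}$ have independent coordinates with $\D(X_e)\leq M_e<\infty$. Let $G_e=\tau(M_e)g_e$, where the $g_e$ are independent standard Gaussians in $\F$. Then
$$\D\big(P(X)\big)\leq\D\big(P(G)\big).$$
\end{theorem}

To prove \textsc{Theorem} \ref{1.3} we first pass to uniform variables by rearrangement, and then replace these by Gaussians, one vertex at a time. Each replacement compares a central section of a cube or a polydisc with its Gaussian counterpart. In the complex case the Gaussian value is always at least as large, by a theorem of Oleszkiewicz and Pe{\l}czy\'nski \cite{OP}. In the real case this is false. The largest section of the unit cube has volume $\sqrt2$ (Ball \cite{Ball}), whereas the Gaussian value is
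$$\kappa:=\sqrt{6/\pi}=1.3819\ldots.$$
Using Ball's bound in every row of a matrix would cost a factor $(\pi/3)^{n/2}$.

The main step of the paper shows that the Gaussian value still prevails on average. We prove that a section can exceed $\kappa$ only if its normal vector has two dominant coordinates of nearly equal size. In our setting the normal is a vector of cofactors. Linearity at a second vertex makes the ratio of its two dominant coordinates conditionally unimodal, so the bad normals are outweighed by normals with markedly small sections.

\section{Background and Related Results}

\subsection{Motivation}
In a linear optical network, transition amplitudes are permanents of submatrices of a unitary matrix. A classical approximate sampler would give additive approximations to the squared moduli of random permanents. Inequality (\ref{pacc}) is what converts additive error into relative error (see \cite{AA}), and it does so only because the loss is polynomial. The version in \cite{BDFH} concerns a fixed matrix plus random noise, as in smoothed analysis. A bound on the densities is a natural hypothesis for such a statement, since it is unaffected by shifts and is already necessary for a bounded density when $n=1$.

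\subsection{Preliminaries}
The \emph{star} of a vertex $v$ is the family of edges containing $v$. Every perfect matching uses exactly one of them. So for a matching form $P$,
\begin{equation}\label{expansion}
P(x)=\sum_{e\ni v}x_eY_e,\qquad Y_e=\frac{\partial P}{\partial x_e},
\end{equation}
and $Y_e$ involves only edges disjoint from $e$. We call $Y=(Y_e)_{e\ni v}$ the \emph{cofactor vector} at $v$. Since $P\neq0$, we have $Y\neq0$ for almost every $x$.

The letter $U$, with or without a subscript, is reserved for independent variables that are uniform on the centered ball of measure one in $\F$, and for vectors of such variables. For $\F=\R$ this ball is $[-\frac12,\frac12]$. For a unit vector $a$, the quantity $\D(\sum a_iU_i)$ is the volume of a central hyperplane section of the cube or polydisc of volume one. We write $\sinc t=\sin t/t$. We use the following four results.

\begin{theorem}\label{slicing}
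(Ball \cite{Ball}; Oleszkiewicz-Pe{\l}czy\'nski \cite{OP}) For $0\neq a\in\F^m$,
$$\D\Big(\sum_ia_iU_i\Big)\leq\frac{\sqrt2}{\norm{a}_2}\quad\text{if }\F=\R,\qquad\D\Big(\sum_ia_iU_i\Big)\leq\frac{2}{\norm{a}_2^2}\quad\text{if }\F=\CC.$$
\end{theorem}

\begin{theorem}\label{KKthm}
(K\"onig-Koldobsky \cite{KK}) For $p\geq9/4$,
$$\frac2\pi\int_0^\infty|\sinc t|^p\dd t\leq\frac{\kappa}{\sqrt p}.$$
\end{theorem}

\begin{theorem}\label{LOthm}
(Lata{\l}a-Oleszkiewicz \cite{LO}) For $\F=\R$ and $a\in\R^m$, the first absolute moment of $\sum a_iU_i$ is at least that of the centered Gaussian with the same variance:
$$\E\Big|\sum_ia_iU_i\Big|\geq\frac{\norm{a}_2}{\sqrt{6\pi}}.$$
\end{theorem}

\begin{theorem}\label{Prekopathm}
(Pr\'ekopa \cite{Prekopa}) Marginals of log-concave functions are log-concave. In particular, let $Z\in\R^k$ have an even log-concave density, let $K$ be a symmetric convex set, let $\ell$ be a linear form and let $\delta>0$. Then
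$$t\longmapsto\PP\big(Z\in K,\ |\ell(Z)-t|\leq\delta\big)$$
is even and log-concave, hence nonincreasing on $[0,\infty)$.
\end{theorem}

\subsection{Rearrangements}
A function on $\F$ is symmetric decreasing if it is a nonincreasing function of $|x|$. Convolution preserves this property for nonnegative integrable functions. If $\xi$ has a symmetric decreasing density, then
\begin{equation}\label{monotone}
\frac{\PP(|\xi|\leq\varepsilon)}{|B_\varepsilon|}\uparrow\D(\xi)\qquad\text{as }\varepsilon\downarrow0.
\end{equation}
We denote by $f^*$ the symmetric decreasing rearrangement of $f$ (see \cite{LL}). It has the same integral and the same essential supremum as $f$.

\begin{theorem}\label{BLLthm}
(Rogers \cite{Rogers}; Brascamp-Lieb-Luttinger \cite{BLL}) For nonnegative integrable functions $f_0,\dots,f_m$ on $\F$,
$$\int_{\F^m}f_0(x_1+\dots+x_m)\prod_{i=1}^mf_i(x_i)\dd x\leq\int_{\F^m}f_0^*(x_1+\dots+x_m)\prod_{i=1}^mf_i^*(x_i)\dd x.$$
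\end{theorem}

\subsection{Related Results}
Our Gaussian input is the following theorem. The argument is due to Koehler and Leung \cite{KL}; for hafnians see \cite{Pant,Zhao1,Zhao2}. We reproduce it in Appendix \ref{B} to fix the constants.

\begin{theorem}\label{Gaussian}
Let $P_n$ be the permanent of an $n\times n$ matrix, or the hafnian of a symmetric $2n\times2n$ matrix, with independent standard Gaussian entries in $\F$ (above the diagonal in the second case). Put $m_k=k$ in the first case and $m_k=2k-1$ in the second. Then
$$\D(P_n)\leq\frac{1}{\sqrt{2\pi}}\prod_{k=2}^n\frac{\Gamma\big(\frac{m_k-1}{2}\big)}{\sqrt2\,\Gamma\big(\frac{m_k}{2}\big)}\quad\text{if }\F=\R,\qquad\D(P_n)\leq\frac1\pi\prod_{k=2}^n\frac{1}{m_k-1}\quad\text{if }\F=\CC.$$
\end{theorem}

General inequalities for polynomials give much less. For independent log-concave real entries with mean zero and variance one, the Carbery-Wright inequality \cite{CW} yields
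$$\PP\big(|\per X|\leq\varepsilon\sqrt{n!}\big)\leq Cn\,\varepsilon^{1/n}.$$
For real entries with densities bounded by $M$, the estimate of Hu and Paouris \cite[Theorem 1.1]{HP}, applied to the tensor product of the rows, yields
$$\PP\left(|\per X|\leq\frac{\varepsilon\sqrt{n!}}{(CM)^n}\right)\leq\frac{\varepsilon}{(n-1)!}\left(C\log\frac1\varepsilon\right)^{n-1},\qquad0<\varepsilon<e^{-cn}.$$
Both are informative only when $\varepsilon$ is exponentially small.

For linear forms, the reduction from bounded densities to sections of the cube goes back to Rogozin \cite{Rogozin}. It was developed for linear images by Rudelson and Vershynin \cite{RV} and by Livshyts, Paouris and Pivovarov \cite{LPP}. Chasapis, K\"onig and Tkocz \cite{CKT} found the sharp upper bounds for $\E|\sum a_iU_i|^{-q}$, $0<q<1$. The Gaussian is extremal there only for $q$ up to about $0.79$, whereas the density corresponds to $q\to1$. Stability estimates for Ball's theorem were proved in \cite{MR,CNT}. They bound the distance of a normal from the extremal directions in terms of the deficit from $\sqrt2$. We need explicit information at the lower level $\kappa$, which \textsc{Proposition} \ref{location} supplies.

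\section{Stochastic Dominance}

This section reduces the problem to uniform variables. Applying rearrangement to one block of variables of a multilinear map at a time is the method of \cite[Theorem 1.3]{HP}. Here the blocks are stars, which overlap; stars are also used to remove Gaussian shifts in \cite{Zhao2}. We start with the classical linear case.

\begin{lemma}\label{linear}
Let $X_1,\dots,X_m$ be independent with $\D(X_i)\leq1$. Then for $a\in\F^m$, $z\in\F$ and $\varepsilon>0$,
$$\PP\Big(\Big|\sum_ia_iX_i-z\Big|\leq\varepsilon\Big)\leq\PP\Big(\Big|\sum_ia_iU_i\Big|\leq\varepsilon\Big).$$
\end{lemma}

\begin{proof}
The case $a=0$ is trivial, so we may discard zero coefficients. The density $f_i$ of $a_iX_i$ is at most $|a_i|^{-\beta}$. By \textsc{Theorem} \ref{BLLthm}, the left side is at most
$$\int_{\F^m}\mathbf{1}_{B_\varepsilon}(x_1+\dots+x_m)\prod_if_i^*(x_i)\dd x.$$
For a fixed $i$ this equals $\int f_i^*h$, where $h$ is a convolution of symmetric decreasing functions and so is symmetric decreasing. By the bathtub principle \cite{LL}, among probability densities bounded by $|a_i|^{-\beta}$, the density of $a_iU_i$ has the largest integral against $h$. That density is again symmetric decreasing, so we can make this replacement for $i=1,\dots,m$ in turn.
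\end{proof}

\begin{theorem}\label{dominance}
Let $P$ be a matching form and let $X=(X_e)_{e\in E}$ have independent coordinates with $\D(X_e)\leq1$. Then for $z\in\F$ and $\varepsilon>0$,
$$\PP\big(|P(X)-z|\leq\varepsilon\big)\leq\PP\big(|P(U)|\leq\varepsilon\big).$$
In particular $\D(P(X))\leq\D(P(U))$.
\end{theorem}

\begin{proof}
Take $U$ independent of $X$ and write $V=\{v_1,\dots,v_k\}$. Let $X^{(j)}_e=U_e$ if $e$ meets $\{v_1,\dots,v_j\}$, and $X^{(j)}_e=X_e$ otherwise. Then $X^{(0)}=X$ and $X^{(k)}=U$, and each $X^{(j)}$ has independent coordinates with densities bounded by $1$. The vectors $X^{(j-1)}$ and $X^{(j)}$ agree outside the star of $v_j$. Conditioning on those coordinates and using (\ref{expansion}) and \textsc{Lemma} \ref{linear}, we get
$$\PP\big(|P(X^{(j-1)})-w|\leq\varepsilon\big)\leq\PP\big(|P(X^{(j)})|\leq\varepsilon\big)\qquad\text{for all }w\in\F.$$
Take $w=z$ for $j=1$ and $w=0$ for $j\geq2$.
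\end{proof}

\section{Sections of the cube that exceed the Gaussian value}

\begin{proposition}\label{location}
Let $\F=\R$, $m\geq2$ and $1=a_1\geq a_2\geq\dots\geq a_m\geq0$. If
$$\D\Big(\sum_ia_iU_i\Big)>\frac{\kappa}{\norm{a}_2},$$
then $a_2>\frac45$ and $\sum_{i\geq3}a_i^2<\frac14$.
\end{proposition}

\begin{proof}
Write
$$\sigma=\D\Big(\sum_ia_iU_i\Big),\qquad s=a_2,\qquad r=\Big(\sum_{i\geq3}a_i^2\Big)^{1/2},\qquad R=\sqrt{s^2+r^2}.$$
The assumption is $\sigma>\kappa/\sqrt{1+R^2}$. Since $\sigma\leq\D(U_1)=1$, it gives $R^2>\kappa^2-1>\frac9{10}$. In particular $a_2>0$, and Fourier inversion gives
\begin{equation}\label{fourier}
\sigma=\frac2\pi\int_0^\infty\sinc(t)\,\psi(t)\dd t,\qquad\psi(t)=\prod_{i\geq2}\sinc(a_it).
\end{equation}
Discard zero coefficients and put $p_i=\norm{a}_2^2/a_i^2$, so that $\sum1/p_i=1$. If $R^2\geq\frac54$, then every $p_i\geq\frac94$. H\"older's inequality and \textsc{Theorem} \ref{KKthm} would then give
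$$\sigma\leq\prod_i\left(\frac{\kappa}{a_i\sqrt{p_i}}\right)^{1/p_i}=\frac{\kappa}{\norm{a}_2}.$$
Therefore
\begin{equation}\label{window}
\tfrac9{10}<R^2<\tfrac54.
\end{equation}
We now rule out two cases.

\textbf{Case 1}: Suppose $s\leq\frac35$. With $b_k=\zeta(2k)/(k\pi^{2k})>0$, we have for $0\leq t<\pi$
$$\log\sinc t=-\sum_{k\geq1}b_kt^{2k},\qquad\log\cos^2\frac{t}{\sqrt6}=-\sum_{k\geq1}\frac{2(4^k-1)}{6^k}\,b_kt^{2k}.$$
Since $b_1=\frac16$ and $2(4^k-1)\leq6^k$,
\begin{equation}\label{mainlobe}
0\leq\sinc t\leq\min\Big\{e^{-t^2/6},\ \cos^2\frac{t}{\sqrt6}\Big\},\qquad0\leq t\leq\pi.
\end{equation}
The function $x^{-2}\log x$ is decreasing on $[\pi,\infty)$ and is less than $\frac16$ there. Using (\ref{mainlobe}) for $x\leq\pi$ and $|\sinc x|\leq1/x$ for $x\geq\pi$, we obtain
\begin{equation}\label{sidelobe}
|\sinc x|\leq T^{-x^2/T^2},\qquad0\leq x\leq T,\quad T\geq\pi.
\end{equation}

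Split the integral in (\ref{fourier}) at $\pi$ and $5\pi/3$. By (\ref{mainlobe}), the first part is at most
$$\frac2\pi\int_0^\infty\cos^2\Big(\frac{t}{\sqrt6}\Big)e^{-R^2t^2/6}\dd t=\frac{\kappa}{R}\cdot\frac{1+e^{-1/R^2}}{2}.$$
On $[\pi,5\pi/3]$ we have $\sinc t\leq0$ and $\psi(t)\geq0$, so the second part is nonpositive. For $t\geq5\pi/3$, inequality (\ref{sidelobe}) with $T=3t/5$ gives $|\psi(t)|\leq(3t/5)^{-p}$, where $p=25R^2/9>\frac52$. So the third part is at most
$$\frac2\pi\int_{5\pi/3}^\infty\Big(\frac{3t}{5}\Big)^{-p}\frac{\dd t}{t}=\frac{2}{p\,\pi^{p+1}}<0.015.$$
Put $w=R^{-2}\in(\frac45,\frac{10}9)$. We have shown that
$$\frac{\kappa}{\sqrt{1+R^2}}-\sigma\geq\kappa\sqrt w\,h(w)-0.015,\qquad h(w)=\frac1{\sqrt{1+w}}-\frac{1+e^{-w}}2.$$
The concave function $\frac32\log(1+w)-w$ vanishes at $0$ and is positive at $\frac{10}9$. Hence $2h'(w)=e^{-w}-(1+w)^{-3/2}\geq0$ on $[0,\frac{10}9]$, and $h(w)\geq h(\frac45)>0.02$. Thus $\kappa\sqrt w\,h(w)>0.024$, which contradicts the assumption.

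\textbf{Case 2}: Suppose $s>\frac35$ and $r\geq\frac12$. By (\ref{window}), $r^2<0.89$. Let $S=\sum_{i\geq3}a_iU_i$ and let $f$ be the trapezoidal density of $U_1+sU_2$. Then $\sigma=\E f(S)$, that is,
\begin{equation}\label{trapezoid}
1-\sigma=\frac1s\,\E\Big(|S|-\frac{1-s}2\Big)_+-\frac1s\,\E\Big(|S|-\frac{1+s}2\Big)_+.
\end{equation}
For the second term we use $(|x|-T)_+\leq\frac{27}{256}x^4/T^3$ with $T=\frac{1+s}{2}>0.8$, and $\E S^4\leq3(\E S^2)^2=r^4/48$. This gives
$$\frac1s\,\E\Big(|S|-\frac{1+s}2\Big)_+\leq\frac53\cdot\frac{27}{256}\cdot\frac{0.89^2}{48\cdot0.8^3}<0.006.$$

For the first term, note that $S$ has a symmetric decreasing density. So it is distributed as $\Lambda U_0$, with $\Lambda\geq0$ independent of $U_0$. By \textsc{Theorem} \ref{LOthm},
$$\E\Lambda=4\,\E|S|\geq\frac{4r}{\sqrt{6\pi}}\geq\rho:=0.92\,r.$$
The function $s+0.92\,r-1.3\sqrt{s^2+r^2}$ is concave and homogeneous, and it is positive on the rays $r/s=\frac12$ and $r/s=\frac85$. Our point $(s,r)$ lies between these rays, so $s+\rho\geq1.3R>1$. By Jensen's inequality in $\Lambda$, and because $4s\rho\leq(s+\rho)^2$,
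$$\frac1s\,\E\Big(|S|-\frac{1-s}2\Big)_+\geq\frac1s\,\E\Big(\rho|U_0|-\frac{1-s}2\Big)_+=\frac{(s+\rho-1)^2}{4s\rho}\geq\Big(1-\frac{1}{1.3R}\Big)^2.$$
Inserting both bounds in (\ref{trapezoid}),
$$\frac{\kappa}{\sqrt{1+R^2}}-\sigma\geq L(R):=\Big(1-\frac1{1.3R}\Big)^2+\frac{\kappa}{\sqrt{1+R^2}}-1.006.$$
Let $x=1/(1.3R)\in(0,1)$. The function $R(1+R^2)^{-3/2}$ decreases in the range (\ref{window}), so in that range
$$L'(R)=2.6\,x^2(1-x)-\frac{\kappa R}{(1+R^2)^{3/2}}\leq2.6\cdot\frac4{27}-\kappa\cdot\frac{4\sqrt5}{27}<0.$$
Hence $L(R)\geq L(\sqrt5/2)>0.097+0.921-1.006>0$. This again contradicts the assumption.

What remains is $s>\frac35$ and $r<\frac12$. Then $s^2=R^2-r^2>0.65$, so $s>\frac45$.
\end{proof}

We need a version for sums in which some variables have already been replaced by Gaussians. Call a random vector $W$ \emph{mixed} if its coordinates are independent and each one is distributed either as $U_1$ or as $\tau(1)g$, with $g$ a standard Gaussian. These two laws have the same covariance. If all coordinates are Gaussian, then
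\begin{equation}\label{gaussvalue}
\D\Big(\sum_ia_iW_i\Big)=\frac{\kappa}{\norm{a}_2}\quad\text{if }\F=\R,\qquad\D\Big(\sum_ia_iW_i\Big)=\frac{2}{\norm{a}_2^2}\quad\text{if }\F=\CC.
\end{equation}
For distinct indices $i,j$, define
\begin{align*}
\mathcal{A}_{ij}&=\Big\{a\in\R^m:\ \tfrac12|a_i|\leq|a_j|\leq\tfrac7{10}|a_i|,\ \ \sum_{k\neq i,j}a_k^2<\tfrac14a_i^2\Big\},\\
\mathcal{B}_{ij}&=\Big\{a\in\R^m:\ \tfrac45|a_i|\leq|a_j|\leq|a_i|,\ \ \sum_{k\neq i,j}a_k^2<\tfrac14a_i^2\Big\}.
\end{align*}
On both sets $a_i\neq0$. Below, a quotient whose numerator vanishes is read as zero.

\begin{corollary}\label{mixed}
Let $W\in\F^m$ be mixed, let $I$ be the set of indices of its uniform coordinates, and put $\sigma(a)=\D(\sum_ia_iW_i)$ for $a\neq0$. If $\F=\CC$, then $\sigma(a)\leq2/\norm{a}_2^2$. If $\F=\R$, then
\begin{equation}\label{pointwise}
\sigma(a)-\frac{\kappa}{\norm{a}_2}\leq\sum_{\substack{i,j\in I\\ i\neq j}}\frac{0.023\cdot\mathbf{1}_{\mathcal{B}_{ij}}(a)-0.047\cdot\mathbf{1}_{\mathcal{A}_{ij}}(a)}{|a_i|}.
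\end{equation}
\end{corollary}

\begin{proof}
If $a$ vanishes on $I$, both claims follow from (\ref{gaussvalue}). Otherwise, for $i\in I$ with $a_i\neq0$,
\begin{equation}\label{onecoordinate}
\sigma(a)=|a_i|^{-\beta}\,\PP\Big(\sum_{k\neq i}a_kW_k\in a_iB\Big)\leq|a_i|^{-\beta},
\end{equation}
where $B$ is the centered ball of measure one. Replace each Gaussian coordinate by $N^{-1/2}$ times a sum of $N$ new independent uniform variables. This gives a sum of uniform variables whose coefficient vector $a^{(N)}$ has the same Euclidean norm as $a$. By (\ref{onecoordinate}) and the central limit theorem, its maximal density tends to $\sigma(a)$. So the bounds of \textsc{Theorem} \ref{slicing} hold for $\sigma(a)$. This settles the complex case.

Let $\F=\R$, and suppose first that $a\in\mathcal{A}_{ij}$ for some $i,j\in I$. Then $|a_i|>|a_j|>|a_k|$ for all other $k$, so the ordered pair $(i,j)$ is unique. Also $\norm{a}_2^2\leq1.74\,a_i^2$. By (\ref{onecoordinate}),
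$$\sigma(a)-\frac{\kappa}{\norm{a}_2}\leq\frac{1-\kappa/\sqrt{1.74}}{|a_i|}\leq-\frac{0.047}{|a_i|},$$
which implies (\ref{pointwise}).

If $a$ lies in none of these sets, the right side of (\ref{pointwise}) is nonnegative, and we may assume that the left side is positive. For large $N$, \textsc{Proposition} \ref{location} then applies to $a^{(N)}$, after reordering, changing signs and scaling. The new coefficients tend to zero, so for large $N$ the two dominant coefficients have indices $i,j\in I$. Hence $a\in\mathcal{B}_{ij}$. Ball's bound and (\ref{onecoordinate}) give
$$\sigma(a)-\frac{\kappa}{\norm{a}_2}\leq\Big(1-\frac{\kappa}{\sqrt2}\Big)\sigma(a)\leq\frac{0.023}{|a_i|},$$
and (\ref{pointwise}) follows.
\end{proof}

\section{Proof of \textsc{Theorem} \ref{1.3}}

The next lemma shows that the right side of (\ref{pointwise}) has nonpositive mean when $a$ is a cofactor vector. It is the only place where we use that $E$ is simple.

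\begin{lemma}\label{averaging}
Let $P$ be a real matching form with $E$ simple, let $W\in\R^E$ be mixed, and let $Y$ be the cofactor vector at a vertex $v$, evaluated at $W$. Then for distinct edges $e,f$ in the star of $v$,
$$\E\,\frac{\mathbf{1}_{\mathcal{B}_{ef}}(Y)}{|Y_e|}\leq\E\,\frac{\mathbf{1}_{\mathcal{A}_{ef}}(Y)}{|Y_e|}.$$
\end{lemma}

\begin{proof}
Choose a vertex $u\in e\setminus f$. Let $Z$ be the vector of the coordinates of $W$ in the star of $u$, and condition on all the other coordinates. The vector $Z$ has an even log-concave density.

Let $h$ be an edge containing $v$. If $u\in h$, then $Y_h$ does not depend on $Z$. If $u\notin h$, then every monomial of $Y_h$ contains exactly one edge through $u$, so $Y_h$ is a linear form in $Z$. In particular, $y=|Y_e|$ is now a constant, $Y_f$ is a linear form in $Z$, and the set
$$K=\Big\{Z:\ \sum_{h\ni v,\ h\neq e,f}Y_h^2<\frac{y^2}4\Big\}$$
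is symmetric and convex, possibly empty. If $y=0$, neither event can occur. If $y>0$, put
$$\Phi(t)=\PP_Z\Big(Z\in K,\ |Y_f-t|\leq\frac y{10}\Big).$$
By \textsc{Theorem} \ref{Prekopathm}, $\Phi$ is even and nonincreasing on $[0,\infty)$. Therefore
$$\PP_Z(Y\in\mathcal{B}_{ef})=2\,\Phi(0.9\,y)\leq2\,\Phi(0.6\,y)=\PP_Z(Y\in\mathcal{A}_{ef}).$$
Divide by $y$ and integrate over the other coordinates.
\end{proof}

We can now prove \textsc{Theorem} \ref{1.3}.

\begin{proof}
Multiplying $X_e$ by $M_e^{1/\beta}$ and adjusting the coefficients $c_\mu$, we may assume that $M_e=1$ for all $e$. By \textsc{Theorem} \ref{dominance}, it suffices to show that $\D(P(U))\leq\D(P(G))$.

Take $G$ independent of $U$ and write $V=\{v_1,\dots,v_k\}$. Let $W^{(j)}_e=G_e$ if $e$ meets $\{v_1,\dots,v_j\}$, and $W^{(j)}_e=U_e$ otherwise. These vectors are mixed, with $W^{(0)}=U$ and $W^{(k)}=G$. We claim that for every $j$,
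\begin{equation}\label{onestep}
\D\big(P(W^{(j-1)})\big)\leq\D\big(P(W^{(j)})\big).
\end{equation}

The two vectors agree outside the star of $v=v_j$. So they have the same cofactor vector $Y$ at $v$, which is independent of the coordinates in the star and is almost surely nonzero. For deterministic $a\neq0$, put $\sigma(a)=\D(\sum_{e\ni v}a_eW_e^{(j-1)})$. Conditioning on $Y$ in (\ref{expansion}) gives $\D(P(W^{(j-1)}))\leq\E\,\sigma(Y)$. For $W^{(j)}$ the conditional law is a centered Gaussian. So conditioning, together with (\ref{monotone}), monotone convergence and (\ref{gaussvalue}), gives the equality
\begin{equation}\label{gaussstar}
\D\big(P(W^{(j)})\big)=
\begin{cases}\kappa\,\E\norm{Y}_2^{-1}&\text{if }\F=\R,\\ 2\,\E\norm{Y}_2^{-2}&\text{if }\F=\CC.\end{cases}
\end{equation}
If $\F=\CC$, then (\ref{onestep}) follows from \textsc{Corollary} \ref{mixed}.

Let $\F=\R$. We may assume $\E\norm{Y}_2^{-1}<\infty$, since otherwise (\ref{onestep}) is trivial. On $\mathcal{A}_{ef}\cup\mathcal{B}_{ef}$ we have $\norm{Y}_2\leq\frac32|Y_e|$, so all the expectations below are finite. By (\ref{pointwise}) and \textsc{Lemma} \ref{averaging}, both applied to $W^{(j-1)}$,
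$$\E\,\sigma(Y)-\kappa\,\E\norm{Y}_2^{-1}\leq\sum_{e\neq f}\left(0.023\,\E\,\frac{\mathbf{1}_{\mathcal{B}_{ef}}(Y)}{|Y_e|}-0.047\,\E\,\frac{\mathbf{1}_{\mathcal{A}_{ef}}(Y)}{|Y_e|}\right)\leq0.$$
Here $e$ and $f$ run over the edges at $v$ on which $W^{(j-1)}$ is uniform. This proves (\ref{onestep}), and the theorem follows.
\end{proof}

\section{Proof of \textsc{Theorem} \ref{1.1} and \ref{1.2}}

We begin with \textsc{Theorem} \ref{1.1}.

\begin{proof}
The permanent is a matching form on the complete bipartite graph $K_{n,n}$ and is homogeneous of degree $n$. By \textsc{Theorem} \ref{1.3} and \textsc{Theorem} \ref{Gaussian} with $m_k=k$,
\begin{equation}\label{perdensity}
\D\left(\frac{\per X}{\tau(M)^n}\right)\leq\frac{1}{2^{n/2}\,\Gamma(n/2)}\quad\text{if }\F=\R,\qquad\D\left(\frac{\per X}{\tau(M)^n}\right)\leq\frac1{\pi(n-1)!}\quad\text{if }\F=\CC.
\end{equation}
In the complex case, multiplying by the area $\pi\varepsilon^2n!$ gives $n\varepsilon^2$. In the real case, the duplication formula and $\Gamma(x+\frac12)\leq\sqrt x\,\Gamma(x)$ give
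$$n!=\frac{2^n}{\sqrt\pi}\,\Gamma\Big(\frac{n+1}2\Big)\Gamma\Big(\frac n2+1\Big)\leq\frac{2^n}{\sqrt\pi}\Big(\frac n2\Big)^{3/2}\Gamma\Big(\frac n2\Big)^2.$$
So multiplying by the length $2\varepsilon\sqrt{n!}$ gives at most $(2/\pi)^{1/4}n^{3/4}\varepsilon$.
\end{proof}

The proof of \textsc{Theorem} \ref{1.2} is similar.

\begin{proof}
The hafnian is a matching form of degree $n$ on the complete graph $K_{2n}$. Apply \textsc{Theorem} \ref{1.3} and \textsc{Theorem} \ref{Gaussian} with $m_k=2k-1$. In the complex case the probability is at most
$$\frac{(2n-1)!!}{(2n-2)!!}\,\varepsilon^2=2n\binom{2n}{n}4^{-n}\varepsilon^2\leq2\sqrt{n/\pi}\;\varepsilon^2.$$
In the real case, Stirling's formula gives
$$\sqrt m\,\frac{\Gamma(\frac{m-1}2)}{\sqrt2\,\Gamma(\frac m2)}=1+\frac3{4m}+O(m^{-2}).$$
The product of these numbers over $m=3,5,\dots,2n-1$ is $O(n^{3/8})$, and the claim follows.
\end{proof}

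\section{Application}

Since the hypothesis of \textsc{Theorem} \ref{1.1} is invariant under shifts, the theorem gives a lower bound for the permanent of an arbitrary matrix under arbitrary noise of bounded density. The same bound holds for the determinant.

\begin{corollary}\label{smoothed}
Let $X$ be as in \textsc{Theorem} \ref{1.1}, let $A\in\F^{n\times n}$ be a fixed matrix, and let $0<\delta<1$. With probability at least $1-\delta$,
$$|\per(A+X)|>\tau(M)^n\sqrt{n!}\cdot
\begin{cases}\delta\,n^{-3/4}&\text{if }\F=\R,\\ \sqrt{\delta/n}&\text{if }\F=\CC.\end{cases}$$
The statement remains true with $\det$ in place of $\per$.
\end{corollary}

\begin{proof}
The entries of $A+X$ have densities bounded by $M$, so the first claim is \textsc{Theorem} \ref{1.1}. For the determinant of a standard Gaussian matrix, Gram-Schmidt orthogonalization shows that the norm of the cofactor vector of a row is distributed as $\prod_{k=2}^n\lVert g^{(k)}\rVert_2$, with independent standard Gaussian vectors $g^{(k)}\in\F^k$. By (\ref{chi}) below and the argument for (\ref{gaussstar}), the maximal density of this determinant equals the right side of (\ref{perdensity}). Now apply \textsc{Theorem} \ref{1.3} as before.
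\end{proof}

\begin{remark}
If the entries of $X$ are uniform on an interval or a disc and have variance one, then $\tau(M)=1$. So (\ref{pacc}) holds as stated for these ensembles, and it continues to hold after adding any fixed matrix.
\end{remark}

\appendix
\section{}\label{A}

Here we justify the optimality claims. Let the entries of $X$ be uniform on the centered ball of measure $1/M$. Distinct monomials of the permanent are orthogonal, so
$$\xi=\frac{\per X}{\tau(M)^n\sqrt{n!}}$$
satisfies $\E|\xi|^2=1$ and $\PP(|\xi|\leq2)\geq\frac34$. If $\tau(M)$ were replaced by a larger constant in \textsc{Theorem} \ref{1.1}, this event would correspond to an exponentially small $\varepsilon$, and no polynomial bound could hold. Moreover, for $0<\varepsilon\leq1$ the ball $B_2$ is covered by $C\varepsilon^{-\beta}$ balls of radius $\varepsilon$. Hence
$$\sup_z\PP(|\xi-z|\leq\varepsilon)\geq c\,\varepsilon^\beta.$$
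The same reasoning applies to \textsc{Theorem} \ref{1.2}.

In the real case of \textsc{Theorem} \ref{1.3}, the assumption that $E$ is simple cannot be dropped. For two parallel edges and $P=x_1+x_2$, we have $\D(P(U))=1$, while $\D(P(G))=\sqrt{3/\pi}<1$.

\section{}\label{B}

We prove \textsc{Theorem} \ref{Gaussian} by the method of Koehler and Leung \cite{KL}.

\begin{proof}
Let $Y^{(n)}\in\F^{m}$, with $m=m_n$, be the cofactor vector of $P_n$ at a vertex $v$, indexed by the neighbors of $v$. Then $Y^{(1)}=1$, and for $n\geq2$ each coordinate of $Y^{(n)}$ is distributed as $P_{n-1}$. For $n\geq2$ and $\xi\in\F^m$, put
$$\varphi(\xi)=\E\exp\Big(i\sqrt\beta\,\re\sum_j\xi_jY_j^{(n)}\Big).$$
Let $a$ and $b$ be the vectors of the entries that join the neighbors $1$ and $2$, respectively, to the vertices other than $v,1,2$. Then
$$\sum_j\xi_jY^{(n)}_j=\xi_1\,\ell^Tb+\xi_2\,\ell^Ta+a^TSb+w\,x_{12},$$
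where the last term is present only for the hafnian. Here $\ell$, $S$ and $w$ do not depend on $a,b,x_{12},\xi_1,\xi_2$. The matrix $S$ is symmetric, because $Y_j^{(n)}$ for $j\geq3$ is unchanged when the vertices $1$ and $2$ are exchanged.

Condition on all entries except $a,b,x_{12}$. By the spectral theorem or Takagi's factorization, $S=Q^TDQ$ with $Q$ orthogonal or unitary and $D$ real diagonal. Replacing $a,b$ by $Qa,Qb$, we may assume that $S$ is real diagonal. For independent standard Gaussians $a_k,b_k$, for $\alpha,\gamma\in\F$ and for real $\nu$,
\begin{align*}
&\E\exp\Big(i\sqrt\beta\,\re\big(\alpha b_k+\gamma a_k+\sqrt\beta\,\nu a_kb_k\big)\Big)\\
&\qquad=(1+\nu^2)^{-\beta/2}\exp\left(-\frac{|\alpha|^2+|\gamma|^2+2i\nu\re(\alpha\gamma)}{2(1+\nu^2)}\right).
\end{align*}
We apply this with $\alpha=\xi_1\ell_k$ and $\gamma=\xi_2\ell_k$. The variable $x_{12}$ contributes the positive factor $e^{-|w|^2/2}$. So the modulus of the conditional expectation depends on $\xi_1,\xi_2$ only through $|\xi_1|^2+|\xi_2|^2$, and the conditional expectation is positive when $\xi_2=0$. It follows that
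$$|\varphi(\xi)|\leq\varphi\Big(\sqrt{|\xi_1|^2+|\xi_2|^2},0,\xi_3,\dots,\xi_m\Big).$$
Repeating this for the pairs $(1,3),\dots,(1,m)$, we obtain
$$|\varphi(\xi)|\leq\varphi(\norm{\xi}_2,0,\dots,0)=\E\exp\Big(-\tfrac12\norm{\xi}_2^2\,\lVert Y^{(n-1)}\rVert_2^2\Big).$$
Take $\xi=\sqrt t\,g^{(m)}$, where $g^{(m)}\in\F^m$ is an independent standard Gaussian vector, and average:
$$\E\exp\Big(-\frac t2\lVert Y^{(n)}\rVert_2^2\Big)\leq\E\exp\Big(-\frac t2\lVert g^{(m)}\rVert_2^2\,\lVert Y^{(n-1)}\rVert_2^2\Big).$$
Integrating against $t^{\beta/2-1}\dd t$ on $(0,\infty)$ gives
$$\E\lVert Y^{(n)}\rVert_2^{-\beta}\leq\E\lVert g^{(m)}\rVert_2^{-\beta}\cdot\E\lVert Y^{(n-1)}\rVert_2^{-\beta}.$$
For $m\geq2$ we have
\begin{equation}\label{chi}
\E\lVert g^{(m)}\rVert_2^{-1}=\frac{\Gamma(\frac{m-1}2)}{\sqrt2\,\Gamma(\frac m2)}\quad\text{if }\F=\R,\qquad\E\lVert g^{(m)}\rVert_2^{-2}=\frac1{m-1}\quad\text{if }\F=\CC.
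\end{equation}
Finally, as in (\ref{gaussstar}), $\D(P_n)$ equals $\E\lVert Y^{(n)}\rVert_2^{-\beta}$ multiplied by $1/\sqrt{2\pi}$ in the real case and by $1/\pi$ in the complex case. The theorem follows by induction on $n$.
\end{proof}

\end{document}
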